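# A one-page proof of the existence criterion for surface gap soliton ground states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dohnal, Plum and Reichel proved that the nonlinear Schrödinger equation at the interface of two periodic media has a ground state if its Nehari level lies below the ground state energies of both media. We give a one-page proof under the same hypotheses. It translates an arbitrary minimizing sequence, adds a test function, and differentiates a function of one real variable. The only compactness used is weak compactness in $H^1$ and Rellich's theorem on a box.

## 1. The theorem

Functions are real-valued, integrals are over $\mathbb R^n$ with $n\ge1$, and $H^1=H^1(\mathbb R^n)$. Put $2^*=2n/(n-2)$ if $n\ge3$ and $2^*=\infty$ otherwise. Let $\Lambda=T_1\mathbb Z\times\dots\times T_n\mathbb Z$, with all $T_l>0$ and $T_1=1$. The hypotheses of [DPR], written with $q=p+1$, are:

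- **(H1)** $V_1,V_2,\Gamma_1,\Gamma_2\in L^\infty(\mathbb R^n)$ are $\Lambda$-periodic.
- **(H2)** $\operatorname{ess\,sup}\Gamma_i>0$ for $i=1,2$.
- **(H3)** $2<q<2^*$.

The coefficients may be discontinuous and may change sign. Set $(V,\Gamma)=(V_1,\Gamma_1)$ for $x_1>0$ and $(V,\Gamma)=(V_2,\Gamma_2)$ for $x_1<0$. The interface problem is
$$
-\Delta u+Vu=\Gamma|u|^{q-2}u,\qquad u\in H^1. \tag{E}
$$
Its energy is $J=\frac12Q-\frac1qP$, where
$$
Q(v)=\int\big(|\nabla v|^2+Vv^2\big),\qquad P(v)=\int\Gamma|v|^q .
$$
A subscript on $\mathrm E$, $J$, $Q$ or $P$ means that $V$ and $\Gamma$ carry that subscript. Thus $(\mathrm E_1)$ and $(\mathrm E_2)$ are the two periodic problems.

Solutions are weak solutions. Testing any of these equations with the solution itself shows that $Q=P$ there, and hence $J=\eta Q$, where $\eta=\frac12-\frac1q>0$. Define the Nehari manifold, its level, and the periodic ground state energies by
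$$
N=\{v\in H^1\setminus\{0\}:Q(v)=P(v)\},\qquad c=\inf_NJ,
$$
$$
c_i=\inf\{J_i(u):u\ne0\text{ solves }(\mathrm E_i)\}.
$$

**Theorem 1** ([DPR, Theorem 2]). *Assume (H1)–(H3) and $\min\sigma(-\Delta+V)>0$. If $c<\min\{c_1,c_2\}$, then $c$ is attained by a solution of* (E). *That is,* (E) *has a strong ground state.*

We prove the following statement, which involves no comparison of energies.

**Proposition 2.** *Assume (H1)–(H3) and $\min\sigma(-\Delta+V)>0$. Then at least one of the equations $(\mathrm E)$, $(\mathrm E_1)$, $(\mathrm E_2)$ has a nonzero solution of energy at most $c$.*

*Proof of Theorem 1 from Proposition 2.* Since $c<\min\{c_1,c_2\}$, the equation must be (E). A nonzero solution of (E) lies in $N$, so its energy is also at least $c$. ∎

## 2. Previous work and what is new

The only published proof of Theorem 1 that I know is the original one [DPR, §3.1 and Lemma A1]. The sequel [DNPR] verifies a derived criterion in one-dimensional examples.

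The original proof builds a Palais–Smale sequence with Ekeland's principle and the implicit function theorem. It then shows that this sequence cannot vanish in a strip around the interface. That step uses a cut-off decomposition, Lions' vanishing lemma [Lio] on $\mathbb R^n$ and on strips, unique continuation, the independence of the $L^r$-spectrum from $r$, and $W^{2,r}$ estimates. For the periodic problems, [DPR] relies on Pankov [P].

Two standard methods could be adapted to shorten that proof, so they are the fairer benchmark.

- **The Palais–Smale method.** See [P, SW], and [BM] for locally perturbed periodic potentials. One first produces an almost critical minimizing sequence by Ekeland's principle or a deformation argument. One then applies Lions' lemma and passes to the limit in $J'$, or invokes a splitting theorem.
- **Lieb's missing mass method** [L2], surveyed in [S]. One finds a nonzero weak limit, splits it off using almost everywhere convergence and the Brezis–Lieb lemma [BL1], and removes the remainder by strict convexity. This gives an optimizer of an inequality, which must then be turned into a solution.

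**What is new** is a proof that needs neither almost critical sequences nor splitting. A single limit, (4) below, gives both the equation and the energy bound. It does so at once for a sequence that stays near the interface and for one that escapes to either side. No result about the periodic problems is used, not even the existence of their ground states. That existence follows as a corollary (§4).

The two devices in the proof are classical. Step 1 is a form of the argument of summing Sobolev's inequality over cubes, which goes back to Brezis's proof of Lieb's translation lemma [L1] and to Lions [Lio]. Step 3 adapts the perturbation argument that Brezis and Lieb [BL2] used for autonomous field equations. The observation here is that this argument does not need translation invariance, because it sees the coefficients only on the support of the perturbation.

We use the following textbook facts (see [AF]):

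- Bounded sequences in $H^1$ have weakly convergent subsequences.
- $C_c^\infty(\mathbb R^n)$ is dense in $H^1$ and in $L^q(\mathbb R^n)$.
- For $2<q<2^*$, the embedding $H^1\subset L^q(\mathbb R^n)$ is continuous, and $H^1(B)\subset L^q(B)$ is compact for every bounded open box $B$.

## 3. Proof of Proposition 2

With $\lambda=\min\sigma(-\Delta+V)>0$ we have $Q(v)\ge\lambda\|v\|_2^2$. Hence
$$
\|v\|_{H^1}^2=Q(v)+\int(1-V)v^2\le A\,Q(v),\qquad A=1+\|1-V\|_\infty/\lambda. \tag{1}
$$
If $v\in H^1$ and $P(v)>0$, then $sv\in N$ for $s=(Q(v)/P(v))^{1/(q-2)}$. Such $v$ exist: approximate in $L^q$ the indicator of a bounded subset of $\{\Gamma>0\}$ of positive measure. So $m:=\inf_NQ$ is finite, and $c=\eta m$.

**Step 1. Every $v\in N$ is large on some period cell.** Let $C=\prod_l(0,T_l)$, and put $a_z=\|v\|_{L^q(z+C)}$ for $z\in\Lambda$. Sum the Sobolev inequalities $a_z^2\le S\|v\|_{H^1(z+C)}^2$ and use (1):
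$$
\sum_za_z^2\le SA\,Q(v)=SA\,P(v)\le K\sum_za_z^q,\qquad K=SA\|\Gamma\|_\infty. \tag{2}
$$
The sums are finite and nonzero, so $0<a_z^2\le Ka_z^q$ for some $z$. For this $z$ we have $a_z\ge\delta:=K^{-1/(q-2)}$. By (2), it also follows that $m\ge\delta^2/(SA)>0$.

**Step 2. Move that cell to the origin.** Take any $v_k\in N$ with $Q(v_k)=P(v_k)\to m$. By Step 1 there are $z_k\in\Lambda$ such that $u_k=v_k(\cdot+z_k)$ satisfies $\|u_k\|_{L^q(C)}\ge\delta$. By (1), along a subsequence $u_k\to u$ weakly in $H^1$, and therefore strongly in $L^q$ on bounded sets. In particular $u\ne0$.

Along a further subsequence, the integer $(z_k)_1$ equals a constant $j$, tends to $+\infty$, or tends to $-\infty$. In these three cases let $(V_*,\Gamma_*)$ be, respectively,
$$
(V,\Gamma)(\cdot+je_1),\qquad (V_1,\Gamma_1),\qquad (V_2,\Gamma_2).
$$
By periodicity, on any bounded set we have $(V,\Gamma)(\cdot+z_k)=(V_*,\Gamma_*)$ for all large $k$.

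**Step 3. Add a test function.** Every $v\in H^1$ satisfies
$$
P(v)\le m\,\big(Q(v)/m\big)^{q/2}. \tag{3}
$$
This is trivial if $P(v)\le0$. Otherwise it is the inequality $m\le Q(sv)$ rearranged, with $s$ as above.

Fix $\varphi\in C_c^\infty(\mathbb R^n)$ and put $w_k=v_k+\varphi(\cdot-z_k)$. For large $k$, translating by $z_k$ gives
$$
\begin{aligned}
Q(w_k)-Q(v_k)&=\int\big(2\nabla u_k\cdot\nabla\varphi+|\nabla\varphi|^2+V_*(2u_k\varphi+\varphi^2)\big),\\
P(w_k)-P(v_k)&=\int\Gamma_*\big(|u_k+\varphi|^q-|u_k|^q\big),
\end{aligned}
$$
because both integrands vanish outside $\operatorname{supp}\varphi$. Use weak convergence in the first line and local $L^q$ convergence in the second:
$$
\begin{aligned}
Q(w_k)&\to X(\varphi):=m+Q_*(u+\varphi)-Q_*(u),\\
P(w_k)&\to Y(\varphi):=m+P_*(u+\varphi)-P_*(u).
\end{aligned} \tag{4}
$$

**Step 4. Read off the energy bound and the equation.** Since $Q(w_k)\ge0$, we have $X(\varphi)\ge0$. Letting $\varphi\to-u$ in $H^1$ gives
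$$
Q_*(u)\le m.
$$
Next apply (3) to $w_k$, with $t\varphi$ in place of $\varphi$. By (4),
$$
f(t):=m\,\big(X(t\varphi)/m\big)^{q/2}-Y(t\varphi)\ge0\qquad\text{for all }t\in\mathbb R.
$$
Since $X(0)=Y(0)=m$, we have $f(0)=0$, so $f$ has a minimum at $0$. It is differentiable there by dominated convergence. Hence
$$
0=f'(0)=q\int\big(\nabla u\cdot\nabla\varphi+V_*u\varphi-\Gamma_*|u|^{q-2}u\varphi\big).
$$
As $\varphi$ was arbitrary, $u$ is a nonzero solution of $(\mathrm E_*)$. Its energy is $J_*(u)=\eta Q_*(u)\le\eta m=c$.

In the last two cases of Step 2, $(\mathrm E_*)$ is $(\mathrm E_1)$ or $(\mathrm E_2)$. In the first case, $u(\cdot-je_1)$ solves (E) and has the same energy. ∎

This completes the proof of Theorem 1.

## 4. By-products

Nothing in this section is needed above.

The first corollary shows that it does not matter whether $c_i$ is defined through solutions or through the Nehari manifold $N_i$ of $(\mathrm E_i)$. For $\operatorname{ess\,inf}\Gamma_i>0$ it is Pankov's result [P]. Its extension to (H2) is used in [DPR] and left to the reader there.

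**Corollary 3.** *Under the hypotheses of Proposition 2, $c_i$ is attained and equals $\inf_{N_i}J_i$, for $i=1,2$.*

*Proof.* Translate $\varphi\in C_c^\infty(\mathbb R^n)$ by a lattice vector into the half-space occupied by medium $i$. This shows $Q_i(\varphi)\ge\lambda\|\varphi\|_2^2$, so $\min\sigma(-\Delta+V_i)>0$. Apply Proposition 2 with both media equal to medium $i$. It gives a nonzero solution of $(\mathrm E_i)$ with energy at most $\inf_{N_i}J_i$. All nonzero solutions lie in $N_i$, and the claim follows. ∎

**Corollary 4.** *Under the hypotheses of Theorem 1, every minimizing sequence for $J$ on $N$ has a subsequence that converges in $H^1$ to a strong ground state, after lattice translations parallel to the interface.*

*Proof.* The sequence in Step 2 was arbitrary, and $c<\min\{c_1,c_2\}$ forces the case $(z_k)_1=j$. The functions $\tilde v_k=v_k(\cdot+z_k-je_1)$ converge weakly to the strong ground state $\tilde u=u(\cdot-je_1)$. Moreover $Q(\tilde v_k)=Q(v_k)\to m=Q(\tilde u)$. Since $Q^{1/2}$ is an equivalent Hilbert norm on $H^1$, the convergence is strong. ∎

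**Remark 5 (other geometries).** Curved interfaces and junctions of several media are raised as open directions in [DPR, §7]. The proof gives an abstract criterion for these too, of the type introduced in [Lio].

Let $V,\Gamma\in L^\infty(\mathbb R^n)$ be arbitrary, with $\operatorname{ess\,sup}\Gamma>0$ and $\min\sigma(-\Delta+V)>0$. In Step 2, take $(V_*,\Gamma_*)$ to be a weak-$*$ limit in $L^\infty$ of a subsequence of $(V,\Gamma)(\cdot+z_k)$. Then (4) still holds, because the translated coefficients multiply $2u_k\varphi+\varphi^2$ and $|u_k+\varphi|^q-|u_k|^q$, which converge strongly in $L^1$. Step 4 again gives a nonzero solution of $(\mathrm E_*)$ with energy at most $c$. So $c$ is attained whenever the only such limit problems having a nonzero solution of energy at most $c$ are translates of (E).

## References

[AF] R. A. Adams and J. J. F. Fournier, *Sobolev Spaces*, 2nd ed., Academic Press, 2003.

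[BM] B. Bieganowski and J. Mederski, Nonlinear Schrödinger equations with sum of periodic and vanishing potentials and sign-changing nonlinearities, arXiv:1602.05078.

[BL1] H. Brezis and E. H. Lieb, A relation between pointwise convergence of functions and convergence of functionals, *Proc. Amer. Math. Soc.* 88 (1983), 486–490.

[BL2] H. Brezis and E. H. Lieb, Minimum action solutions of some vector field equations, *Comm. Math. Phys.* 96 (1984), 97–113.

[DNPR] T. Dohnal, K. Nagatou, M. Plum and W. Reichel, Interfaces supporting surface gap soliton ground states in the 1D nonlinear Schrödinger equation, arXiv:1202.3588.

[DPR] T. Dohnal, M. Plum and W. Reichel, Surface gap soliton ground states for the nonlinear Schrödinger equation, *Comm. Math. Phys.* 308 (2011), 511–542; arXiv:1011.2886.

[L1] E. H. Lieb, On the lowest eigenvalue of the Laplacian for the intersection of two domains, *Invent. Math.* 74 (1983), 441–448.

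[L2] E. H. Lieb, Sharp constants in the Hardy–Littlewood–Sobolev and related inequalities, *Ann. of Math.* 118 (1983), 349–374.

[Lio] P.-L. Lions, The concentration-compactness principle in the calculus of variations. The locally compact case, parts 1 and 2, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 1 (1984), 109–145 and 223–283.

[P] A. Pankov, Periodic nonlinear Schrödinger equation with application to photonic crystals, *Milan J. Math.* 73 (2005), 259–287.

[S] J. Sabin, Compactness methods in Lieb's work, arXiv:2203.09779.

[SW] A. Szulkin and T. Weth, Ground state solutions for some indefinite variational problems, *J. Funct. Anal.* 257 (2009), 3802–3822.
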